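\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dmu}{\,{\rm d}\mu}

\title{Multilinear Duality and Factorisation without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of the multilinear duality and factorisation theorem of Carbery, H\"anninen and Valdimarsson, in full generality and with the sharp constant. The factors are limits of explicit ratios along a maximising sequence for a single concave functional. An elementary inequality for the geometric mean shows that the logarithms of these ratios form a Cauchy sequence in a weighted $L^2$-space. The proof uses no minimax or separation theorem, no compactness and no reduction to a special case.
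\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In this paper we give an elementary proof of the duality principle for weighted geometric means of positive operators which was discovered by Carbery, H\"anninen and Valdimarsson \cite{CHV1}. Throughout, $\alpha_1,\dots,\alpha_d$ are fixed positive numbers with sum $1$.

\subsection{The multilinear setting}
The H\"older, Loomis--Whitney, Brascamp--Lieb and multilinear Kakeya inequalities can each be written as
\begin{equation}\label{mainineq}
\Big\|\prod_{j=1}^d (T_jf_j)^{\alpha_j}\Big\|_{\mathcal X}\le A\prod_{j=1}^d\|f_j\|_{\mathcal Y_j}^{\alpha_j}
\end{equation}
for suitable positive linear operators $T_j$. One way to prove such an inequality is to test it against a function $G\ge0$ of dual norm $1$, and to split $G$ as $\prod_j g_j^{\alpha_j}$ so that each $T_j$ maps $\mathcal Y_j$ to $L^1(g_j\dmu)$ with norm at most $A$. H\"older's inequality then finishes the argument. This strategy underlies Guth's proof of the endpoint multilinear Kakeya inequality \cite{Guth}. The main theorem of \cite{CHV1}, which is Theorem~\ref{thmmain} below, says that such a splitting exists whenever \eqref{mainineq} holds.

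\subsection{Earlier proofs}
The proof in \cite{CHV1} first treats finite measure spaces, by applying a minimax theorem in a power of $(L^\infty)^*$. This produces finitely additive measures, from which functions are recovered by the Yosida--Hewitt theory. A second weak-star compactness argument gives the $\sigma$-finite case.

\medskip\noindent
The same authors found a much simpler proof in \cite{CHV3}. It is the simplest earlier proof we know, and the closest to ours. They replace the spaces $\mathcal Y_j$ by finite-dimensional ones, so that an extremiser exists. They also introduce an auxiliary exponent $q<1$, so that the images of an extremiser under the $T_j$ are positive almost everywhere. Perturbing the extremiser solves this auxiliary problem. The two modifications are then removed using the finite intersection property and weak compactness in reflexive $L^p$-spaces.

\medskip\noindent
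The theorem contains the factorisation theorems of Maurey \cite{Mau} (for positive operators) and of Lozanovski\u{\i} \cite{Loz}; see \cite{CHV1, CHV3}. It is also closely related to Lozanovski\u{\i}'s description of the K\"othe dual of a Calder\'on product, for which see \cite{Loz, Schep}. We use none of these results.

\subsection{The present approach}
We add a fixed positive weight $w$ to each $T_jf_j$, and we work with near-extremisers. The weight takes over the role of the exponent $q<1$, but it never has to be removed, and it is the very weight required in the conclusion of the theorem. We do not ask the near-extremisers to converge. It turns out that the candidate factors built from them converge automatically, so there is no need for a finite-dimensional reduction or for compactness. The only limit theorems we use are monotone convergence, Fatou's lemma and the Riesz--Fischer theorem.

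\medskip\noindent
Several ingredients are borrowed. The formula for the candidate factors, and the use of a first variation to estimate them, are adapted from \cite{CHV3}. That paper relates the technique to Pisier's proof of Maurey's theorem and to Gillespie's proof \cite{Gil} of Lozanovski\u{\i}'s theorem. The weight comes from a standard exhaustion argument, as in \cite{HS}, \cite[Section~5.3]{CHV1} and \cite[Section~2]{CHV3}. Obtaining a Cauchy sequence by testing at midpoints is the classical route to the Hilbert space projection theorem, and it has been used for other functionals, for example by Csisz\'ar \cite{Cs}. Varying a near-extremiser is in the spirit of Ekeland \cite{Ek}. What we believe to be new is the use of the shifted functional \eqref{Phi} together with the stability estimate \eqref{stable} for the factors.

\subsection{Structure of the paper}
Section~\ref{statement} states the theorem and Section~\ref{overview} motivates the argument. The complete proof is in Section~\ref{details}. In Section~\ref{revisited} we recover the formulation used in \cite{CHV3}.

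\section{Statement and discussion of the main result}\label{statement}

Let $(X,{\rm d}\mu)$ be a $\sigma$-finite measure space, and let $\mathcal M(X)$ be the space of real-valued measurable functions on $X$, identified when they agree almost everywhere. A {\bf K\"othe space} $\mathcal X$ is a Banach lattice which is an order ideal of $\mathcal M(X)$, contains the simple functions, and whose members are integrable over sets of finite measure. Its {\bf K\"othe dual} $\mathcal X'$ consists of those $G\in\mathcal M(X)$ for which
$$\|G\|_{\mathcal X'}:=\sup_{\|F\|_{\mathcal X}\le1}\int_X|FG|\dmu<\infty .$$
Let $\mathcal Y$ be a normed lattice, not necessarily complete. A linear map $T:\mathcal Y\to\mathcal M(X)$ is {\bf positive} if $b\ge0$ implies $Tb\ge0$. It {\bf saturates} $X$ if, whenever $\mu(E)>0$, there is a $b\ge0$ in $\mathcal Y$ with $\mu(E\cap\{Tb>0\})>0$.

\begin{thm}[{\cite[Theorem~2.2]{CHV1}}]\label{thmmain}
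Let $\mathcal X$ be a K\"othe space over a $\sigma$-finite measure space $(X,{\rm d}\mu)$. For $1\le j\le d$, let $\mathcal Y_j$ be a normed lattice and let $T_j:\mathcal Y_j\to\mathcal M(X)$ be a positive linear map which saturates $X$. Assume that \eqref{mainineq} holds, with $A<\infty$, for all nonnegative $f_j\in\mathcal Y_j$.

Then there is a measurable function $w$, positive almost everywhere, with the following property. For each nonnegative $G\in\mathcal X'$ there are nonnegative $g_1,\dots,g_d\in L^1(X,w\dmu)$ such that
\begin{equation}\label{factorise}
G=\prod_{j=1}^d g_j^{\alpha_j}\qquad\text{a.e. on }X
\end{equation}
and, for all $j$ and all $f_j\in\mathcal Y_j$,
\begin{equation}\label{control}
\int_X g_j\,|T_jf_j|\dmu\le A\|G\|_{\mathcal X'}\|f_j\|_{\mathcal Y_j}.
\end{equation}
\end{thm}

\begin{remark}
In \cite{CHV1} the conclusion is stated with $\le$ in \eqref{factorise} and without the modulus in \eqref{control}. That form follows at once from the one above.
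\end{remark}

\section{Overview of the proof}\label{overview}

For $u\in[0,\infty)^d$ let $M(u)=\prod_j u_j^{\alpha_j}$, and for $u\in(0,\infty)^d$ let
$$\ell_j(u)=\log\frac{M(u)}{u_j}.$$
Then $\partial_jM=\alpha_je^{\ell_j}$, and
\begin{equation}\label{sumzero}
\sum_{j=1}^d\alpha_j\ell_j(u)=0 .
\end{equation}
Hence the functions $g_j=Ge^{\ell_j(u)}$ satisfy \eqref{factorise} for any measurable $u:X\to(0,\infty)^d$. The problem is to arrange \eqref{control}.

\medskip\noindent
Put $u_j=w+T_jf_j$ with $f_j\ge0$, and consider
$$\int_X M(u)\,G\dmu-A\|G\|_{\mathcal X'}\sum_{j=1}^d\alpha_j\|f_j\|_{\mathcal Y_j}.$$
At a maximiser, differentiation in a positive direction would formally give \eqref{control}, whatever $w$ may be. This is why the shift by $w$ costs nothing in the constant. Its purpose is to keep $u$ in the region where $M$ is differentiable: with $w=0$ the maximum is attained at $f_1=\dots=f_d=0$, which tells us nothing.

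\medskip\noindent
We avoid the question of whether a maximiser exists. The function $M$ is linear along rays from the origin but strictly concave in every other direction, while $\ell_j(u)$ depends only on the ray through $u$. So near-maximality controls exactly the quantities whose limits we need.

\section{Details of the proof}\label{details}

\subsection{Preliminaries}
The function $M$ is nondecreasing in each variable and homogeneous of degree one. By H\"older's inequality for two-term sums it is superadditive: $M(u+v)\ge M(u)+M(v)$. We write $\mathbf e_j$ for the $j$th standard basis vector of $\mathbb R^d$.

\begin{lem}\label{pointwise}
Let $c>0$, $u,v\in[c,\infty)^d$ and $s\ge0$. Then for each $j$,
\begin{align}
M(u+v)-M(u)-M(v)&\ge \frac{c\,\alpha_j^2}{4}\,|\ell_j(u)-\ell_j(v)|^2,\label{second}\\
M(u+s\mathbf e_j)-M(u)&\ge\alpha_j\,e^{\ell_j(u)}\,\frac{s}{1+s/c}.\label{first}
\end{align}
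\end{lem}

\begin{proof}
Let $\hat u=u/M(u)$ and $\hat v=v/M(v)$, so that $M(\hat u)=M(\hat v)=1$. Since $M(u),M(v)\ge c$, we may apply superadditivity to
$$u+v=c(\hat u+\hat v)+(M(u)-c)\hat u+(M(v)-c)\hat v .$$
This shows that the left-hand side of \eqref{second} is at least $c\,(M(\hat u+\hat v)-2)$. With $\delta_i=(\ell_i(u)-\ell_i(v))/2$ we have $\hat u_i+\hat v_i=2\sqrt{\hat u_i\hat v_i}\,\cosh\delta_i$, and so
$$M(\hat u+\hat v)=2\prod_{i=1}^d(\cosh\delta_i)^{\alpha_i}\ge2(\cosh\delta_j)^{\alpha_j}\ge2\cosh(\alpha_j\delta_j)\ge2+\alpha_j^2\delta_j^2 .$$
The middle inequality is the concavity of $t\mapsto t^{\alpha_j}$. This proves \eqref{second}.

For \eqref{first}, note that $(1+r)^{\alpha_j}-1\ge\alpha_j\log(1+r)\ge\alpha_jr/(1+r)$ for $r\ge0$. Take $r=s/u_j$, multiply by $M(u)$, and use $1+r\le1+s/c$.
\end{proof}

\subsection{A consequence of saturation}

\begin{lem}\label{weight}
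Under the hypotheses of Theorem~\ref{thmmain}, for each $j$ there is a sequence $0\le h_j^1\le h_j^2\le\cdots$ in the unit ball of $\mathcal Y_j$ such that $\sup_kT_jh_j^k>0$ almost everywhere.
\end{lem}

\begin{proof}
By $\sigma$-finiteness there is a finite measure $\nu$ with the same null sets as $\mu$. For $b\ge0$ in $\mathcal Y_j$ let $S(b)=\{T_jb>0\}$, and let $\tau=\sup_{b\ge0}\nu(S(b))$. Choose $b_k\ge0$ with $\nu(S(b_k))\to\tau$, scaled so that $\|b_k\|_{\mathcal Y_j}\le2^{-k}$. Let $E=X\setminus\bigcup_kS(b_k)$. For every $b\ge0$,
$$\nu(S(b_k))+\nu(E\cap S(b))\le\nu(S(b_k+b))\le\tau ,$$
and letting $k\to\infty$ gives $\nu(E\cap S(b))=0$. By saturation, $\mu(E)=0$. Take $h_j^k=b_1+\dots+b_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}
With $h^k=(h_1^k,\dots,h_d^k)$ as in Lemma~\ref{weight}, define
$$w=\min\Big\{1,\ \sup_kT_1h_1^k,\ \dots,\ \sup_kT_dh_d^k\Big\}.$$
Then $0<w\le1$ almost everywhere. Now fix a nonnegative $G\in\mathcal X'$ and let $B=A\|G\|_{\mathcal X'}$. Let $C$ be the cone of tuples $f=(f_1,\dots,f_d)$ with $0\le f_j\in\mathcal Y_j$. For $f\in C$ put
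$$Tf=(T_jf_j)_{j=1}^d,\qquad u_f=(w+T_jf_j)_{j=1}^d,\qquad N(f)=B\sum_{j=1}^d\alpha_j\|f_j\|_{\mathcal Y_j},$$
and define
\begin{equation}\label{Phi}
\Phi(f)=\int_XM(u_f)\,G\dmu-N(f),\qquad m=\sup_{f\in C}\Phi(f).
\end{equation}

\medskip\noindent
\textbf{Proof that $m$ is finite.}
By \eqref{mainineq} and the arithmetic-geometric mean inequality,
$$\int_XM(Tf)\,G\dmu\le B\prod_{j=1}^d\|f_j\|_{\mathcal Y_j}^{\alpha_j}\le N(f)\qquad\text{for all }f\in C.$$
The functions $M(T(h^k+f))$ increase with $k$ to a limit which is at least $M(u_f)$. By monotone convergence,
$$\int_XM(u_f)\,G\dmu\le\sup_kN(h^k+f)\le B+N(f).$$
Thus $\Phi$ is real-valued and $m\le B$.

\medskip\noindent
\textbf{Construction of the factors.}
Let $f,f'\in C$. Since $u_f+u_{f'}=2u_{(f+f')/2}$, we have
$$\int_XM(u_f+u_{f'})\,G\dmu=2\Phi\Big(\frac{f+f'}2\Big)+N(f+f')\le2m+N(f)+N(f').$$
Subtract the finite integrals of $M(u_f)G$ and $M(u_{f'})G$, and apply \eqref{second} pointwise with $c=w(x)$. This gives
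\begin{equation}\label{stable}
\frac{\alpha_j^2}{4}\int_X|\ell_j(u_f)-\ell_j(u_{f'})|^2\,wG\dmu\le\big(m-\Phi(f)\big)+\big(m-\Phi(f')\big).
\end{equation}
As $\ell_j(u_0)=0$, the case $f'=0$ shows that $\ell_j(u_f)\in L^2(wG\dmu)$.

Choose $f^n\in C$ with $\Phi(f^n)\ge m-n^{-2}$, and write $u^n=u_{f^n}$. By \eqref{stable}, each sequence $(\ell_j(u^n))_n$ is Cauchy in $L^2(wG\dmu)$. Passing to a subsequence preserves the condition $\Phi(f^n)\ge m-n^{-2}$, so we may assume that, for every $j$, $\ell_j(u^n)$ converges to a finite limit $\lambda_j$ almost everywhere on $\{G>0\}$. Put $\lambda_j=0$ on $\{G=0\}$, and define
$$g_j=Ge^{\lambda_j}=\lim_{n\to\infty}Ge^{\ell_j(u^n)}\qquad\text{a.e. on }X.$$
By \eqref{sumzero} we have $\sum_j\alpha_j\lambda_j=0$, and \eqref{factorise} follows.

\medskip\noindent
\textbf{Proof of the bounds.}
Fix $j$ and a nonnegative $b\in\mathcal Y_j$. Adding $b/n$ to the $j$th entry of $f^n$ increases $N$ by at most $\alpha_jB\|b\|_{\mathcal Y_j}/n$, and increases $\Phi$ by at most $n^{-2}$. Therefore
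$$\int_X\Big[M\Big(u^n+\frac{T_jb}{n}\,\mathbf e_j\Big)-M(u^n)\Big]G\dmu\le\frac{\alpha_jB\|b\|_{\mathcal Y_j}}{n}+\frac1{n^2}.$$
Apply \eqref{first} with $c=w(x)$ and $s=T_jb(x)/n$, and multiply by $n/\alpha_j$, to obtain
$$\int_XGe^{\ell_j(u^n)}\,\frac{T_jb}{1+T_jb/(nw)}\dmu\le B\|b\|_{\mathcal Y_j}+\frac1{\alpha_jn}.$$
The integrands are nonnegative and converge almost everywhere to $g_jT_jb$. By Fatou's lemma,
$$\int_Xg_j\,T_jb\dmu\le B\|b\|_{\mathcal Y_j}.$$
For arbitrary $f_j\in\mathcal Y_j$, positivity gives $|T_jf_j|\le T_j|f_j|$, so the choice $b=|f_j|$ yields \eqref{control}. Finally, the choice $b=h_j^k$ and monotone convergence give $\int_Xg_jw\dmu\le B$, so that $g_j\in L^1(X,w\dmu)$.
\qed

\begin{remark}
Taking $f'=f^n$ in \eqref{stable} and letting $n\to\infty$, we find that for every $f\in C$,
$$\int_{\{G>0\}}\Big|\log\frac{g_j}{G}-\ell_j(u_f)\Big|^2\,wG\dmu\le\frac4{\alpha_j^2}\big(m-\Phi(f)\big).$$
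So, once $w$ is fixed, the factors do not depend on the maximising sequence, and any near-maximiser approximates them with an explicit error bound.
\end{remark}

\section{Disentanglement revisited}\label{revisited}

The result proved in \cite{CHV3} is the following reformulation of Theorem~\ref{thmmain}, introduced in \cite{CHV2} and known as the basic disentanglement theorem. For comparison, we recall how it follows.

\begin{cor}
Let $(X,{\rm d}\mu)$ be $\sigma$-finite. For $1\le j\le d$ let $\mathcal F_j$ be a convex set of nonnegative functions in $\mathcal M(X)$, and suppose that there is no set of positive measure on which every member of $\mathcal F_j$ vanishes almost everywhere. Assume that $\int_X\prod_jF_j^{\alpha_j}\dmu\le A<\infty$ whenever $F_j\in\mathcal F_j$. Then there are nonnegative measurable $g_j$ such that $\prod_jg_j^{\alpha_j}=1$ almost everywhere and $\int_Xg_jF_j\dmu\le A$ for all $j$ and all $F_j\in\mathcal F_j$.
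\end{cor}

\begin{proof}
Let $\mathcal Y_j$ be the lattice of finitely supported functions $a:\mathcal F_j\to\mathbb R$ with the $\ell^1$ norm, and let $T_ja=\sum_Fa(F)F$. Each $T_j$ is positive and saturates $X$. By convexity and homogeneity, \eqref{mainineq} holds with $\mathcal X=L^1(X)$. Apply Theorem~\ref{thmmain} with $G=1$.
\end{proof}

\end{document}
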